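# Minimum pump power for squeezed vacuum states: a theoretical limit of 2 mW for 13 dB over 25 MHz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schönbeck, Thies and Schnabel observed 13 dB of squeezing at a sideband frequency of 5 MHz with 12 mW of pump power, and projected 3 mW for an impedance-matched pump. Here, we determine how little power can suffice when any number of such lossy resonators is embedded in an arbitrary passive network. We prove a family of sum rules for the squeezing spectrum and construct stable networks that approach them. At large bandwidth, the minimum pump power is linear in the bandwidth, with a coefficient that we obtain exactly. Any fixed number of crystals needs a quadratically growing power. For the published loss budget, 13 dB over the whole band from 0 to 25 MHz requires between 1.9 and 2.0 mW with ideal coupling optics, against 27 mW with the best single coupling mirror. One auxiliary cavity with 100 ppm round-trip loss gives 4.1 mW for this band, and 2.4 mW for 0 to 5 MHz. These powers are analytical predictions; no experiment is reported.

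## 1. Introduction

Continuous-variable quantum key distribution with untrusted receivers needs a high squeeze factor [1], and its clock rate is limited by the bandwidth over which that factor is available. Both cost pump power.

In [2], a doubly resonant cavity gave 15 dB at 1064 nm from 16 mW. In [3], a doubly resonant periodically poled KTP cavity gave 13 dB at 1550 nm from 12 mW, and a better pump coupler was predicted to lower this to 3 mW. The spectrum fitted there falls to 10 dB at 25 MHz. In [4], 7.5 dB was inferred on a lithium niobate chip pumped with 27 mW.

Networks can outperform a single cavity. Feedback chains of amplifiers need less total pump power [5], two coupled oscillators have been optimized numerically [6], and cascaded rings give flatter spectra [7]. These studies treat particular topologies. Classical theory gives the optimum broadband match to one resonator [8,9], and matching networks are used in microwave parametric amplifiers [10,11].

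Some general limits are also known. In [12], the best squeezing from repeated noisy operations and passive optics was found. In [13], the logarithms of the sub-vacuum covariance eigenvalues were used to bound the ideal squeezing needed to prepare a state. In [14], the ratio of loss to gain was identified as a noise floor of resonant and single-pass squeezers, and a pump bound was obtained from energy conservation. To our knowledge, the minimum pump power for a prescribed squeeze factor and bandwidth has not been determined for general lossy networks.

Here, we solve this problem for passive networks of identical single-mode resonators. For given gain rates we bound the achievable squeezing over a band. The bound is sharp under an explicit stability condition. Otherwise it is reached after raising the gain rates by at most the loss rate. We then obtain the sharp broadband cost for an unlimited number of crystals.

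## 2. Theoretical setup

The network contains $N$ crystal resonators. Each contributes one mode with intrinsic amplitude loss rate $\gamma>0$ and parametric gain rate $g_j>0$, driven by an undepleted continuous-wave pump. The circulating pump power is proportional to $g_j^2$, so the dissipated pump power is

$$P=\mu\sum_{j=1}^N g_j^2, \tag{1}$$

where $\mu$ is a constant of the resonator. Impedance-matched pump couplers need an external power $P$, and no recycling of the pump can need less.

The rest of the network is passive and time independent, with finitely many modes and vacuum inputs. It may contain detunings, losses, circulators and coherent feedback. We collect all quadratures in a vector $x$, normalized to unit vacuum covariance. Input-output theory [15] gives

$$\dot x=\Big[A-\sum_j(\gamma\Pi_j+g_jZ_j)\Big]x+cX_{\rm in}+C\xi+\sqrt{2\gamma}\sum_j\Pi_j\xi_j, \tag{2}$$

$$X_{\rm out}=c^Tx-X_{\rm in},\qquad A+A^T=-cc^T-CC^T. \tag{3}$$

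Here $\Pi_j=e_je_j^T+e_j'e_j'^T$ and $Z_j=e_je_j^T-e_j'e_j'^T$. The orthonormal vectors $e_j$ and $e_j'$ select the de-amplified and amplified quadratures of crystal $j$. The pump phases are arbitrary. For symmetrized moments, $X_{\rm in}$, $\xi$ and the $\xi_j$ act as independent unit white noises. The second relation in Eq. (3) expresses passivity.

We require the network to be stable, that is, below threshold. Let $V(f)$ be the spectrum of $X_{\rm out}$ relative to shot noise. The task is to achieve $V(f)\le V_*<1$ for $|f|\le B$. Rates are in s$^{-1}$, while $f$ and $B$ are in Hz. We write $\omega=2\pi f$, $\Omega=2\pi B$ and

$$u(v)=\max(1/v-1,\,0),\qquad u_*=u(V_*).$$

The reference design is one resonant cavity with a coupling mirror of amplitude decay rate $\kappa$. Its spectrum is

$$V=1-\frac{4\kappa g}{(\kappa+\gamma+g)^2+\omega^2}. \tag{4}$$

The worst frequency is the band edge, where the best coupling is $\kappa^2=(g+\gamma)^2+\Omega^2$. This choice is stable. Solving for the gain gives

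$$g_{\rm mirror}=\frac{u_*}{2}\Big(\gamma+\sqrt{\gamma^2+V_*\Omega^2}\Big). \tag{5}$$

Numerical values are taken from [3], where Eq. (4) with detection loss was fitted to the data. The half linewidth was 54.9 MHz, the coupler transmission 15%, the round-trip loss about 0.1% and the total efficiency 0.952. This gives $\gamma/2\pi=0.364$ MHz and an efficiency outside the cavity of $\eta_d=0.9584$. The detected variance is $1-\eta_d(1-V)$, so an observed 13.0 dB corresponds to

$$V_*=0.0088,\qquad u_*=112.6 .$$

The threshold was 14 mW at a pump build-up of 140. The build-up of 570 proposed in [3] is within 1% of impedance matching. We therefore use

$$P=3.44\ {\rm mW}\times\sum_j\Big(\frac{g_j/2\pi}{54.9\ {\rm MHz}}\Big)^2 . \tag{6}$$

On this scale, the 12 mW of [3] become 2.95 mW. At that setting the fitted model gives 13 dB up to 2.8 MHz. At 5 MHz it gives 12.9 dB, where 13.1 dB was measured.

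## 3. Theoretical results

Table 1 shows the pump powers that follow from the results below. All entries include the improved pump coupler, so the savings are additional to those anticipated in [3].

**Table 1.** Pump power in mW for a detected squeeze factor of at least 13 dB throughout $0\le f\le B$. The bracketed value is only indicative, because that cavity has a low finesse.

| Design | $B=5$ MHz | 25 MHz | 100 MHz |
|---|---|---|---|
| Best single coupling mirror | 3.3 | 27 | (340) |
| One auxiliary cavity, 100 ppm loss | 2.4 | 4.1 | – |
| Optimum for one crystal, ideal optics | 1.92–1.95 | 1.93–1.97 | 8.3 |
| Example with two crystals, ideal optics | – | – | 5.4 |
| Lower bound for any number of crystals | 1.92 | 1.92 | 2.85 |

**Result 1 (sum rules).** *Let $h\ge0$ be continuous and nondecreasing on $[0,\infty)$, and define*

$$\Phi(v)=\int_0^{u(v)}\frac{h(s)}{1+s}\,ds,\qquad M(g)=\max_{s\ge0}\,h(s)(g-\gamma s).$$

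*Every stable network obeys*

$$\int_0^\infty\Phi\big(V(f)\big)\,df\le\sum_{j=1}^N M(g_j). \tag{7}$$

*Proof.* We store the output in fictitious modes and bound the growth of $\operatorname{tr}\Phi$ of the total covariance matrix. The storage step adapts the virtual cavities of [16]. The use of a spectral function of the covariance is related to [12,13].

First assume $h(0)=0$. Then $\Phi'(v)=-h(u(v))/v$ is continuous and nondecreasing. Thus $\Phi$ is nonnegative, convex and continuously differentiable on $(0,\infty)$.

Fix $T,f_0,\epsilon>0$. Let $\phi(t)$ be the vector of real orthonormal Fourier functions on $[0,T]$ with frequencies up to $f_0$. Define

$$y(t)=\sqrt\epsilon\,y_0+\int_0^t\phi X_{\rm out}\,dt',\qquad G(t)=\epsilon I+\int_0^t\phi\phi^Tdt',$$

where $y_0$ is an independent vector with unit covariance. Let $R$ solve

$$\dot R=-\tfrac12R\phi\phi^TG^{-1},\qquad R(0)=\epsilon^{-1/2}I.$$

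Differentiation shows that $RGR^T=I$ at all times, so $G^{-1}=R^TR$. With $q=Ry$ and $\psi=R\phi$, we obtain

$$\dot q=-\tfrac12\psi\psi^Tq+\psi\,(c^Tx-X_{\rm in}).$$

Apart from the crystal terms, the drift matrix of $(x,q)$ is

$$\mathcal A=\begin{pmatrix}A&0\\ \psi c^T&-\frac12\psi\psi^T\end{pmatrix}.$$

By Eq. (3),

$$-(\mathcal A+\mathcal A^T)=\begin{pmatrix}c\\-\psi\end{pmatrix}\begin{pmatrix}c\\-\psi\end{pmatrix}^{T}+\begin{pmatrix}CC^T&0\\0&0\end{pmatrix}\ge0 .$$

This is also the diffusion matrix due to $X_{\rm in}$ and $\xi$. The covariance $S$ of $(x,q)$ therefore obeys

$$\dot S=\mathcal A(S-I)+(S-I)\mathcal A^T-\sum_j\big[\gamma\{\Pi_j,S-I\}+g_j\{Z_j,S\}\big],$$

where braces denote anticommutators. Start $x$ in its stationary state, with covariance $S_\infty$. Then $S(0)=S_\infty\oplus I$ is positive definite, and $S(t)$ remains so.

Put $U=u(S)\ge0$. We have $\Phi'(S)S=-h(U)$ and $\Phi'(S)(S-I)=Uh(U)$. Hence

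$$\frac{d}{dt}\operatorname{tr}\Phi(S)=\operatorname{tr}\big[(\mathcal A+\mathcal A^T)Uh(U)\big]+2\sum_j\operatorname{tr}\big[g_jZ_jh(U)-\gamma\Pi_jUh(U)\big].$$

Both $h(U)$ and $Uh(U)$ are positive semidefinite. The first trace and all terms involving $e_j'$ are therefore nonpositive. It follows that

$$\frac{d}{dt}\operatorname{tr}\Phi(S)\le2\sum_je_j^Th(U)(g_j-\gamma U)e_j\le2\sum_jM(g_j). \tag{8}$$

At time $T$ we have $G=(1+\epsilon)I$, so $q(T)$ is an orthogonal transform of $y(T)/\sqrt{1+\epsilon}$. In the complex Fourier basis, the covariance of the latter has diagonal entries $[V_T(k/T)+\epsilon]/(1+\epsilon)$. Here $V_T$ is the convolution of $V$ with the Fejér kernel $\sin^2(\pi fT)/(\pi^2f^2T)$.

For convex $\Phi\ge0$ and any orthonormal vectors $z_k$, Jensen's inequality gives $\operatorname{tr}\Phi(S)\ge\sum_k\Phi(z_k^\dagger Sz_k)$. We integrate Eq. (8), apply this inequality and let $\epsilon\to0$:

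$$\frac1T\sum_{|k|\le f_0T}\Phi\big(V_T(k/T)\big)\le\frac{\operatorname{tr}\Phi(S_\infty)}{T}+2\sum_jM(g_j).$$

Stability makes $V$ a bounded rational function, so $V_T\to V$ uniformly as $T\to\infty$. Fatou's lemma now bounds $\int_{-f_0}^{f_0}\Phi(V)\,df$ by $2\sum_jM(g_j)$. Since $V$ is even and $f_0$ is arbitrary, Eq. (7) follows.

If $h(0)>0$, replace $h(s)$ by $h(s)\min(1,s/\delta)$. This does not increase $M$. Monotone convergence as $\delta\to0$ completes the proof. ∎

Two choices of $h$ recover familiar types of limit. With $h(s)=\max(s-g_{\max}/\gamma,0)$, the right side of Eq. (7) vanishes. This gives the floor $V\ge\gamma/(g_{\max}+\gamma)$, compare [12,14]. With $h=1$ we get the Bode–Fano-type bound $B\ln(1/V_*)\le\sum_jg_j$, compare [8,13]. Using the Cauchy–Schwarz inequality for the second, we find

$$P\ge\mu\gamma^2u_*^2,\qquad P\ge\frac{\mu B^2\ln^2(1/V_*)}{N}. \tag{9}$$

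The next two results use weights that account for loss and bandwidth together.

**Result 2 (optimum for given crystals).** *Order the gains as $g_1\le\dots\le g_N$. Set $v_0=1$ and*

$$v_j=w_j+(v_{j-1}-w_j)\,e^{-(g_j+\gamma)/B},\qquad w_j=\frac{\gamma}{g_j+\gamma}. \tag{10}$$

*(a) Every stable network has $\max_{|f|\le B}V(f)\ge v_N$.*

*(b) Every target $V_*>v_N$ is met by a finite stable network, provided that each gain satisfies*

$$g_j\le\gamma\qquad\text{or}\qquad e^{-(g_j+\gamma)/B}\ge(\gamma/g_j)^2. \tag{11}$$

*(c) In general, every target $V_*>v_N$ is met after each gain that violates Eq. (11) is raised by $\gamma$.*

Each step of Eq. (10) has the form of the single-pass solution in [14], with an interaction time $1/(2B)$. Part (a) says that no feedback or interference can improve on giving the light this time in each crystal, weakest pump first.

*Proof of (a).* By induction, $w_j<v_j<v_{j-1}$. With $u_j=u(v_j)$, this means $u_{j-1}<u_j<g_j/\gamma$. The substitution $v=1/(1+s)$ turns Eq. (10) into

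$$\int_{u_{j-1}}^{u_j}\frac{ds}{(1+s)(g_j-\gamma s)}=\frac1B. \tag{12}$$

Define

$$\lambda_1=1,\qquad\lambda_{j+1}=\lambda_j\,\frac{g_{j+1}-\gamma u_j}{g_j-\gamma u_j}\ge\lambda_j .$$

Choose $h(s)=\lambda_j/(g_j-\gamma s)$ on $[u_{j-1},u_j]$, and $h(s)=h(u_N)$ for $s>u_N$. This function is positive, continuous and nondecreasing.

On $[0,u_N]$, the function $1/h$ is piecewise linear with nondecreasing slopes $-\gamma/\lambda_j$. It is convex, and so it lies above the extension of each piece. Hence $h(s)(g_j-\gamma s)\le\lambda_j$ on this interval. Beyond $u_N$ the left side decreases, so $M(g_j)\le\lambda_j$.

Equation (12) gives $B\Phi(v_N)=\sum_j\lambda_j$. Since $\Phi$ is strictly decreasing on $(0,1]$, a spectrum below $v_N$ throughout the band would violate Eq. (7). ∎

*Proof of (b) and (c).* We first build one stage with gain $g$, and put $\alpha=g+\gamma$. The crystal mode is the first of a chain of $n$ resonant modes. The others have no intrinsic loss. The squeezed quadratures obey

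$$\begin{aligned}
\dot x_1&=-\alpha x_1+J_1x_2+\sqrt{2\gamma}\,\xi_1,\\
\dot x_k&=-J_{k-1}x_{k-1}+J_kx_{k+1}\qquad(1<k<n),\\
\dot x_n&=-J_{n-1}x_{n-1}-\kappa x_n+\sqrt{2\kappa}\,X_{\rm in},
\end{aligned}$$

with $X_{\rm out}=\sqrt{2\kappa}\,x_n-X_{\rm in}$. The anti-squeezed quadratures obey the same equations with $\gamma-g$ in place of $\alpha$.

Let $\rho(\omega)$ be the power transfer from $X_{\rm in}$ to $X_{\rm out}$. If the noise coefficient in the first line were $\sqrt{2\alpha}$, the chain would be passive and would map vacuum to vacuum. The actual loss noise is weaker by the factor $\gamma/\alpha$, so

$$V_{\rm out}=\rho V_{\rm in}+(1-\rho)\,\gamma/\alpha. \tag{13}$$

We use the classical Chebyshev ladder [8,17]. Let $\theta_k=(2k-1)\pi/2n$ and $a>b>0$, and suppose

$$\alpha=\Omega\,\frac{\sinh a-\sinh b}{2\sin\theta_1},\qquad\kappa=\Omega\,\frac{\sinh a+\sinh b}{2\sin\theta_1},$$

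$$J_k^2=\Omega^2\,\frac{\sinh^2a+\sinh^2b+\sin^2\frac{k\pi}n-2\sinh a\sinh b\cos\frac{k\pi}n}{4\sin\theta_k\sin\theta_{k+1}}.$$

The cited result states that the characteristic polynomial of the chain is

$$D_a(z)=\prod_{k=1}^n\big(z+\Omega\sinh a\sin\theta_k-i\Omega\cosh a\cos\theta_k\big).$$

Its zeros lie in the open left half-plane, and

$$|D_a(i\omega)|^2=4^{1-n}\Omega^{2n}\big[\sinh^2na+T_n^2(\omega/\Omega)\big],$$

where $T_n$ is the Chebyshev polynomial.

The identity for the characteristic polynomial is polynomial in $\sinh a$ and $\sinh b$, so it survives the exchange of $a$ and $b$. This exchange reverses $\alpha$ and preserves $\kappa$ and the $J_k$. The chain with damping $-\alpha$ thus has characteristic polynomial $D_b$.

By the matrix determinant lemma, the numerator of the reflection amplitude is, up to sign, the characteristic polynomial with $\kappa$ reversed. Transposing and negating the drift matrix shows that this equals $(-1)^nD_b(-z)$. Consequently,

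$$\rho(\omega)=\left|\frac{D_b(i\omega)}{D_a(i\omega)}\right|^2=\frac{\sinh^2nb+T_n^2(\omega/\Omega)}{\sinh^2na+T_n^2(\omega/\Omega)}.$$

At all frequencies, $\sinh^2nb/\sinh^2na\le\rho<1$. Within the band, $\rho\le\cosh^2nb/\cosh^2na$. Now take $b=n^{-1/2}$ and let $n\to\infty$ at fixed $\alpha$. Then $nb\to\infty$ and $n(a-b)\to\pi\alpha/\Omega$. Both hyperbolic ratios tend to $e^{-\alpha/B}$.

The anti-squeezed quadrature must also be stable. The characteristic polynomial is affine in the damping of the first mode. At damping $\gamma-g$ it is therefore

$$(\gamma D_a+gD_b)/\alpha .$$

Suppose one summand strictly dominates the other in modulus along the imaginary axis. As the smaller one is switched on, the degree stays fixed and no zero crosses the axis. The sum is then stable. The first summand dominates if $g\le\gamma$. The second dominates if $\rho>(\gamma/g)^2$ at all frequencies.

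We are free to design the ladder for any bandwidth $B'\ge B$. Choosing $B'$ suitably and $n$ large gives a stable stage with $\rho\le\bar\rho<1$ in the band whenever

$$\bar\rho>e^{-\alpha/B}\qquad\text{and, if }g>\gamma,\qquad\bar\rho>(\gamma/g)^2. \tag{14}$$

Cascade $N$ such stages in one direction, in order of increasing gain. The drift matrix is block triangular, so the cascade is stable. Under Eq. (11), each $\bar\rho$ can be arbitrarily close to $e^{-(g_j+\gamma)/B}$. Equation (13) then bounds the output of stage $j$ by a number arbitrarily close to $v_j$. This proves (b).

For (c), raising $g_j$ by $\gamma$ lowers $w_j$ to $w'=w_j/(1+w_j)$. By Eq. (14), $\bar\rho$ can approach the larger of $e^{-(g_j+2\gamma)/B}$ and $w_j^2$. In the first case, both the exponential and the floor in Eq. (10) have decreased, so the output bound is at most $v_j$. In the second case, the limiting output bound is at most $w_j^2+(1-w_j^2)w'=w_j<v_j$. ∎

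**Result 3 (pump power per bandwidth).** *Let $F(v)=1/v-1+\ln v$ for $v<1$, and $F(v)=0$ otherwise. Every stable network, with any number of crystals, obeys*

$$P\ge4\mu\gamma\int_0^\infty F\big(V(f)\big)\,df. \tag{15}$$

*The constant is optimal. If $P_{\min}(B,V_*)$ is the infimum of $P$ over all networks that meet the target, then*

$$\lim_{B\to\infty}\frac{P_{\min}(B,V_*)}{B}=4\mu\gamma\Big(\frac1{V_*}-1+\ln V_*\Big). \tag{16}$$

*Proof.* Take $h(s)=s$ in Result 1. Then $\Phi=F$ and $M(g)=g^2/4\gamma$, which gives Eq. (15).

For the matching upper bound, fix an integer $m$ and put $s_i=iu_*/m$. For $i=1,\dots,m$, use $n_i=\lfloor BI_i\rfloor+1$ crystals with gain $2\gamma s_i$, where

$$I_i=\int_{s_{i-1}}^{s_i}\frac{ds}{(1+s)(2\gamma s_i-\gamma s)}\le\frac1{\gamma s_i}\int_{s_{i-1}}^{s_i}\frac{ds}{1+s}.$$

By Eq. (12), group $i$ carries $u$ from at least $s_{i-1}$ to more than $s_i$. Hence $v_N<V_*$. There are only $m$ distinct gains, and they do not depend on $B$. Equation (11) therefore holds for large $B$, and Result 2(b) supplies a stable network.

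On the $i$th interval $s_i\le s+u_*/m$, so

$$\frac P\mu=\sum_in_i(2\gamma s_i)^2\le4\gamma B\Big[F(V_*)+\frac{u_*}m\ln(1+u_*)\Big]+4m\gamma^2u_*^2 .$$

Divide by $B$, let $B\to\infty$, and then let $m\to\infty$. ∎

**Values for ideal optics.** From here on, quoted rates are divided by $2\pi$ and given in MHz. For $B=5$, 25 and 100 MHz, Eq. (5) gives $g=53.9$, 154 and 549. The one-crystal equation $v_1=V_*$ gives $g=41.00$, 41.14 and 85.4. The last value satisfies Eq. (11) and is the exact infimum. For the first two, Result 2(c) adds $\gamma=0.364$, which produces the intervals in Table 1.

At $B=100$ MHz, two crystals with gains 37 and 58 satisfy Eq. (11). They give $v_1=0.1044$ and $v_2=0.00874$ at a total of 5.4 mW.

The last row of the table is the larger of two bounds. The first inequality in Eq. (9) gives 1.92 mW. Equation (15), with $F(V_*)=107.9$, gives 28.5 µW per MHz. For this resonator, the latter is more than $10^6$ times the energy-conservation bound of [14].

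**One lossy auxiliary cavity.** Take $n=2$ and give the second mode a loss rate $\gamma_a=0.036$. This corresponds to a round-trip loss of about 100 ppm in a cavity of the same optical length as the crystal cavity. It is a design assumption. The noise balance used for Eq. (13) gives the squeezed ($+$) and anti-squeezed ($-$) spectra

$$V_\pm=1\mp\frac{4\kappa gJ^2}{(p_\pm-\omega^2)^2+d_\pm^2\omega^2}, \tag{17}$$

$$d_\pm=\kappa+\gamma_a+\gamma\pm g,\qquad p_\pm=J^2+(\kappa+\gamma_a)(\gamma\pm g).$$

The device is stable when $d_-$ and $p_-$ are positive. The denominator is convex in $\omega^2$, so $V_+$ needs checking only at $f=0$ and $f=B$. Table 2 lists two designs that meet $V_*=0.0088$.

**Table 2.** Designs with one auxiliary cavity. The transmissions at 1550 nm are the estimates $(J\tau)^2$ for the middle mirror and $1-e^{-2\kappa\tau}$ for the outer mirror. The round-trip time $\tau=0.237$ ns follows from the linewidth in [3].

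| | $B=5$ MHz | $B=25$ MHz |
|---|---|---|
| $g$; $\kappa+\gamma_a$; $J$ | 46; 60; 53.7 | 60; 78; 72 |
| $V_+(0)$; $V_+(B)$ | 0.00877; 0.00877 | 0.00879; 0.00869 |
| $d_-$ (MHz); $p_-$ (MHz²) | 14.4; 146 | 18.4; 532 |
| Peak of $V_-$ | 32.2 dB | 28.1 dB |
| Middle; outer transmission | 0.64%; 16% | 1.15%; 21% |
| Pump power, build-up 570 | 2.4 mW | 4.1 mW |
| Pump power, build-up 140 | 9.8 mW | 16.7 mW |

## 4. Discussion and Conclusion

Impedance matching of the pump does not exhaust the possible savings. With the crystal and detector of [3], an ideal coupling network gives 13 dB over 25 MHz from less than 2 mW. This is about nine times the 13 dB bandwidth of the fitted spectrum, at two thirds of the projected power. It is also within 3% of the lower bound for all passive networks of such resonators. At a single low frequency, the same bound limits any improvement on the 3 mW projection to a factor of about 1.5.

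Approaching the ideal values takes several auxiliary cavities with very low loss. One lossy cavity already saves a factor of 6.6 over the best single mirror for the 25 MHz band, at the price of a second length lock.

Phase noise was not included. An rms phase error $\vartheta$ adds about $\eta_d\vartheta^2V_-$ to the detected variance. Keeping the penalty below 0.1 dB requires about 0.9 mrad for the first design in Table 2 and 1.4 mrad for the second. The peak anti-squeezing of the second design matches that of the fitted model of [3], which is 28.2 dB.

The milliwatt values inherit the uncertainty of the published loss budget. Changing the total efficiency by 0.001 changes $V_*$ by about 12% and the narrowband minimum power by roughly a quarter. The digits in the tables serve to compare designs at fixed parameters. The designs remain to be tested experimentally.

Results 1 to 3 do not depend on this calibration, but they do assume the model of Section 2. It describes a real cavity when the bandwidth and all rates are small compared with the free spectral range. Equation (1) also assumes one usable squeezed mode per pumped resonator. Schemes in which one pump serves several modes, such as synchronous pumping [18], have a different cost per mode.

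Within this model, the resonator enters the two limiting regimes through one number each. The narrowband power is set by $\mu\gamma^2$. The broadband power per unit bandwidth is set by $\mu\gamma$, and it is approached by a cascade in which each crystal has twice the gain needed to sustain the squeezing that reaches it.
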